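# Singular and Maximal Radon Transforms Along Rational Surfaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Estimates for singular integrals along polynomial surfaces do not depend on the coefficients of the polynomials, and this accounts for many of their applications. It is natural to ask how much of the theory survives for rational functions. In one variable Folch-Gabayet and Wright showed that all of it does. In several variables this is false, and apart from odd kernels the known positive results concern phases of special forms. In this paper we give a necessary and sufficient condition for boundedness along an arbitrary rational surface. More generally, we give one for uniform boundedness over an arbitrary semialgebraic family of such surfaces. We also show that the associated multi-parameter maximal function is always bounded, uniformly in the coefficients.

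Let $\mathcal P_D$ be the space of real polynomials on $\mathbf R^k$ of degree at most $D$. A *rational map of degree at most $D$* is a quotient $R=P/Q$ with $P\in\mathcal P_D^n$ and $0\ne Q\in\mathcal P_D$. Let $k\ge2$, let $\Omega\in L^1(S^{k-1})$, and write $K(t)=\Omega(t/|t|)|t|^{-k}$. For $0<u<v<\infty$ and $f$ on $\mathbf R^n$, define
$$T_R^{u,v}f(x)=\int_{u<|t|<v}f(x-R(t))K(t)\,dt. \tag{1.1}$$
Uniform $L^2$ boundedness of these operators amounts to a bound on the oscillatory integrals
$$\int_{u<|t|<v}e^{i\xi\cdot R(t)}K(t)\,dt. \tag{1.2}$$

When $R$ is a polynomial map and $\Omega$ is smooth with mean zero, bounds independent of the coefficients are classical; see [SW] and [S]. Fan and Pan [FP] extended them to $\Omega$ in the Hardy space $H^1(S^{k-1})$. For rational functions of one variable, uniform bounds on (1.2) were proved in [FW2], and uniform $L^p$ bounds on (1.1) in [FW3]. By the method of rotations these cover odd kernels in any dimension. For other kernels, (1.2) was bounded in [FW1] for phases of the form $1/Q$ plus a linear function. Wang and Wu [WW] treated phases $P+1/Q$, and Al-Qassem, Cheng and Pan [ACP] extended this to $\Omega\in H^1$ and obtained some variants. We know of no earlier criterion for a general quotient when $k\ge 2$.

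There is an obstruction that cannot occur when $k=1$. If the phase $\phi=\xi\cdot R$ is homogeneous of degree zero, as $t_2/t_1$ is, then (1.2) equals $\log(v/u)\int_{S^{k-1}}\Omega e^{i\phi}$. We will show that this is the only obstruction, provided one allows it to appear in the limit.

For a single map the condition is explicit. For almost every $t$ there are Laurent expansions
$$R(rt)=\sum_{l\ge -D}r^la_l(t)\quad(r\text{ small}),\qquad R(rt)=\sum_{l\le D}r^lb_l(t)\quad(r\text{ large}).$$
Here $a_l$ and $b_l$ are rational maps, homogeneous of degree $l$. Let $W_0\subset\mathbf R^n$ be the span of the values of the $a_l$ with $l<0$. Let $W_\infty$ be the span of the values of the $b_l$ with $l>0$.

**Theorem 1.1:** Let $R$ be a rational map, let $\Omega\in L^q(S^{k-1})$ for some $q>1$, and let $1<p<\infty$. The operators $T_R^{u,v}$ are bounded on $L^p(\mathbf R^n)$ uniformly in $u,v$ if and only if
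$$\int_{S^{k-1}}\Omega\, e^{i\xi\cdot a_0}=0\ \text{ for all }\xi\perp W_0,\qquad \int_{S^{k-1}}\Omega\, e^{i\xi\cdot b_0}=0\ \text{ for all }\xi\perp W_\infty. \tag{1.3}$$

The next theorem illustrates how our criterion yields uniform bounds. It contains the estimate for $P+1/Q$ mentioned above.

**Theorem 1.2:** Let $R=(P_1+h_1(Q),\dots,P_n+h_n(Q))$, where $P_1,\dots,P_n,Q\in\mathcal P_d$, $Q$ is nonconstant, and each $h_i$ is a quotient of real polynomials in one variable of degree at most $d$. If $\Omega\in H^1(S^{k-1})$ has mean zero and $1<p<\infty$, then
$$\|T_R^{u,v}f\|_p\le C_{k,n,d,p}\|\Omega\|_{H^1}\|f\|_p.$$

One cannot allow two different polynomials $Q$ here. The function $1/t_1-1/(t_1+t_2^2)$ has $W_0=0$ and $a_0=t_2^2/t_1^2$, so (1.3) fails for some smooth kernels of mean zero.

For maximal functions there is no obstruction, even with $k$ independent parameters. Define
$$M_Rf(x)=\sup_{h_1,\dots,h_k>0}\frac1{h_1\cdots h_k}\int_0^{h_1}\!\cdots\int_0^{h_k}|f(x-R(t))|\,dt.$$

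**Theorem 1.3:** If $k\ge1$, $R$ is a rational map of degree at most $D$, and $1<p\le\infty$, then $\|M_Rf\|_p\le C_{k,D,p}\|f\|_p$.

For polynomial maps this comes from the work of Ricci and Stein [RS]; see also [CRW]. For $k=1$ it is proved in [FW3]. Local results for real-analytic maps are in [SS].

We now turn to families. A family $\mathcal R$ of rational maps of degree at most $D$ is *semialgebraic* if it is given by a semialgebraic set of pairs $(P,Q)$.

**Definition:** A *phase* of $\mathcal R$ is a function $t\mapsto\xi\cdot R(\lambda t)+c$ with $R\in\mathcal R$, $\xi\in\mathbf R^n$, $\lambda>0$ and $c\in\mathbf R$. A *limit phase* of $\mathcal R$ is a real-valued function that is homogeneous of degree zero and is the almost everywhere limit of a sequence of phases.

**Main Theorem:** Let $\mathcal R$ be a nonempty semialgebraic family of rational maps of degree at most $D$, and let $\Omega$ be Hölder continuous. The following are equivalent.

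(1) For some $p\in(1,\infty)$, the operators $T_R^{u,v}$ are bounded on $L^p$ uniformly in $R\in\mathcal R$, $u$ and $v$.

(2) The same holds for every $p\in(1,\infty)$.

(3) $\int_{S^{k-1}}\Omega e^{i\phi}=0$ for every limit phase $\phi$ of $\mathcal R$.

When these hold, $T_R^{u,v}f$ converges in $L^p$ as $u\to0$ and $v\to\infty$, for each $R\in\mathcal R$, $1<p<\infty$ and $f\in L^p$.

If all limit phases of $\mathcal R$ are constant, then (2) holds for every $\Omega\in L^q(S^{k-1})$ of mean zero, $q>1$, with bound $C\|\Omega\|_q$. For this last statement $\mathcal R$ need not be semialgebraic.

If $\phi$ is a nonconstant limit phase, then some smooth $\Omega$ of mean zero is not orthogonal to $e^{-i\phi}$. Hence we have the following.

**Corollary to the Main Theorem:** A family of rational maps of bounded degree satisfies (2) for every smooth kernel of mean zero if and only if all its limit phases are constant.

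Uniformity is a stronger requirement than boundedness of each member. For $s>0$, each function $t_2/t_1+s(t_1+1/t_1)$ satisfies (1.3) for every kernel of mean zero, but this family has the limit phase $t_2/t_1$. In section 5 we show that Hölder continuity in the Main Theorem cannot be weakened to boundedness.

The proof runs as follows. On each dyadic annulus we measure the radial variation of the phase by a number $N$. If $N$ is large, the integral is small by oscillation. If $N$ is small, then either the phase oscillates rapidly in the angular variables, or the Łojasiewicz inequality places it near a limit phase and (3) supplies cancellation. This is done in section 2. Section 3 treats the maximal function. In section 4 we sort the annuli according to which homogeneous part of $Q$ dominates. Within each class $N$ is a maximum of powers of the radius, and a residue computation shows that the exponent zero is absent. We then sum using the method of Duoandikoetxea and Rubio de Francia [DR]. The product decomposition in section 3 is of the kind used in [RS], and the rescaling of atoms in section 5 follows [FP].

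Throughout, $C$, $c$ and $\epsilon$ denote positive constants that may change from line to line.

## 2. Estimates on a single annulus

We give polynomials the Euclidean norm $\|\cdot\|$ of their coefficients. Let $B$ be a fixed ball containing $\{|t|\le2\}$ and $[0,1]^k$. We use the standard sublevel set estimate (see [CW]): for $0\neq W\in\mathcal P_d$,
$$|\{t\in B:|W(t)|\le\tau\|W\|\}|\le C_{k,d}\,\tau^{1/d}. \tag{2.1}$$

**Lemma 2.1:** Let $U,V,U',V'\in\mathcal P_d$ with $\|V\|=\|V'\|=1$, and let $q>1$. Then
$$\int_B|w|\,|e^{iU/V}-e^{iU'/V'}|\le C\|w\|_{L^q(B)}\|UV'-U'V\|^\epsilon.$$

**Proof:** Let $\gamma=\|UV'-U'V\|$. We may assume $0<\gamma\le1$. Where $|V|$ and $|V'|$ both exceed $\gamma^{1/4}$, we have $|U/V-U'/V'|\le C\gamma^{1/2}$. On the rest of $B$ use (2.1) and Hölder's inequality. ∎

**Lemma 2.2:** Suppose $U_\nu,V_\nu\in\mathcal P_d$, $\|V_\nu\|=1$, and $U_\nu/V_\nu$ converges almost everywhere to a finite function $\phi$. Then the $U_\nu$ are bounded, and along a subsequence $(U_\nu,V_\nu)\to(U,V)$ with $\phi=U/V$.

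**Proof:** If $\|U_\nu\|\to\infty$ along a subsequence, we may assume that $U_\nu/\|U_\nu\|$ and $V_\nu$ converge to nonzero polynomials. Then $|U_\nu/V_\nu|\to\infty$ almost everywhere, a contradiction. The rest follows by compactness. ∎

Let $E=\sum t_i\partial_i$. For $U,V\in\mathcal P_D$ with $\|V\|=1$, put
$$N=\|V\,EU-U\,EV\|,\qquad H=\min_{c\in\mathbf R}\|U-cV\|.$$
Since $E(U/V)=(V\,EU-U\,EV)/V^2$, we have $N=0$ exactly when $U/V$ is homogeneous of degree zero. Also $H=0$ exactly when $U/V$ is constant. For $1<s\le2$ write
$$I=\int_{1<|t|<s}e^{iU/V}K(t)\,dt.$$

**Lemma 2.3:**

a) If $q>1$, then $|I|\le C\|\Omega\|_qN^{-\epsilon}$.

b) If $\Omega$ is Hölder continuous, then $|I|\le C_\Omega H^{-\epsilon}$.

c) For any $k\geq 1$, $\big|\int_{[0,1]^k}e^{iU/V}dt\big|\le CH^{-\epsilon}$.

**Proof:** For a), we may assume $N\ge1$. Let $g=V\,EU-U\,EV$. By (2.1) and Hölder's inequality, the set where $|g|\le N^{1/2}$ contributes at most $C\|\Omega\|_qN^{-\epsilon}$.

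On almost every ray, the remaining part of the annulus is, up to finitely many points, a union of boundedly many intervals on which $\partial_r(U/V)=g/(rV^2)$ is finite and monotone. On these intervals the derivative has absolute value at least $cN^{1/2}$. Van der Corput's lemma bounds the radial integral by $CN^{-1/2}$, and integrating over the sphere gives a).

For b) and c), we may assume $H\geq 1$. On the compact set of orthonormal pairs $(U,V)$, the vector of polynomials $V\nabla U-U\nabla V$ is never zero. Hence in general $\|V\partial_iU-U\partial_iV\|\ge cH$ for some $i$. Repeat the argument for a) on lines parallel to the $i$th axis. This gives c), and it gives $|I|\le C\|\Omega\|_{C^1}H^{-\epsilon}$. For Hölder continuous $\Omega$, apply this to a mollification of $\Omega$ at scale $H^{-\epsilon/2}$. ∎

Now let $\mathcal R$ be a family of rational maps of degree at most $D$. Let $X$ be the closure of the set of pairs
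$$(U,V)=\frac{\big(\xi\cdot P(\lambda t)+cQ(\lambda t),\ Q(\lambda t)\big)}{\|Q(\lambda\,\cdot)\|},\qquad P/Q\in\mathcal R,\ \xi\in\mathbf R^n,\ \lambda>0,\ c\in\mathbf R.$$
The set $X$ is invariant under $(U,V)\mapsto(aU+cV,V)$ for real $a,c$. If $(U,V)\in X$ and $N=0$, then $U/V$ is a limit phase, because convergence of coefficients gives pointwise convergence off the zero set of $V$.

**Lemma 2.4:** Let $(U,V)\in X$ with $N\le1$.

a) If $\mathcal R$ is semialgebraic, $\Omega$ is Hölder continuous, and (3) holds, then $|I|\le C_{\mathcal R,\Omega}N^\epsilon$.

b) If all limit phases are constant and $\Omega\in L^q$ has mean zero, $q>1$, then $|I|\le C_{\mathcal R,q}\|\Omega\|_qN^\epsilon$.

**Proof:** Subtracting a multiple of $V$ from $U$ changes none of $|I|$, $N$ and $H$, so we may assume $\|U\|=H$. If $N=0$, then $U/V$ is a limit phase and $I=0$. So assume $N>0$, and hence $H>0$.

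We prove a) first. By the Tarski–Seidenberg theorem,
$$X_1=\{(U,V)\in X:\|U\|\le1\}$$
is a compact semialgebraic set. Let $Z\subset X_1$ be the subset where $N=0$. It is nonempty because it contains $(0,V)$. The Łojasiewicz inequality [BCR, Corollary 2.6.7] gives $\theta\in(0,1]$ such that $\operatorname{dist}(\cdot,Z)\le CN^\theta$ on $X_1$.

Applying this at $(U/H,V)$, we find $(U',V')\in Z$ within distance $C(N/H)^\theta$ of that point. Then $HU'/V'$ is a limit phase, and
$$\|UV'-HU'V\|\le CH^{1-\theta}N^\theta.$$
By (3), the integral $I$ formed with $HU'/V'$ vanishes. Lemma 2.1 therefore gives
$$|I|\le C(H^{1-\theta}N^\theta)^\epsilon.$$
If $H\le N^{-\theta/2}$, this is at most $CN^{\theta\epsilon/2}$. If $H>N^{-\theta/2}$, Lemma 2.3b) gives a bound of the same form.

For b), the hypothesis says that $N$ does not vanish on the compact set of orthonormal pairs in $X$. Hence $H\le CN$ on $X$. Now apply Lemma 2.1 with $(U',V')=(0,V)$. ∎

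## 3. The maximal function

We prove Theorem 1.3 next, since its case $k=1$ is used in section 4. For $\delta=(2^{j_1},\dots,2^{j_M})$ with $j\in\mathbf Z^M$, and a measure $\nu$ on $\mathbf R^M$, let $\delta\nu$ be the image of $\nu$ under the diagonal matrix $\delta$. Put
$$\nu^*f=\sup_\delta|f*\delta\nu|.$$
It suffices throughout to consider continuous, compactly supported $f$.

We will need the shifted maximal inequality (see [M]). If $\varphi$ is a Schwartz function on $\mathbf R$ and $1<p\leq\infty$, then
$$\Big\|\sup_{j\in\mathbf Z}\,|f|*\big|2^{-j}\varphi(2^{-j}\cdot-y)\big|\Big\|_p\le C_{p,\varphi}\log(2+|y|)\|f\|_p. \tag{3.1}$$

**Lemma 3.1:** Let $0<\epsilon\le1$ and $0<A\le1$. Suppose that
$$\int(1+|y|)^\epsilon d|\nu|(y)\le1,\qquad |\hat\nu(\eta)|\le A(1+|\eta|)^{-\epsilon}.$$
Then for $1<p<\infty$ we have $\|\nu^*f\|_p\le CA^{c}\|f\|_p$, where $C$ and $c$ depend only on $M$, $\epsilon$ and $p$.

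**Proof:** Fix $\varphi$ with $\hat\varphi\in C_c^\infty(\mathbf R)$ equal to 1 near the origin. We start with $p=2$. Define commuting operators on functions of $\eta$ by
$$\Pi_im(\eta)=\hat\varphi(\eta_i)\,m(\eta)|_{\eta_i=0}.$$
Expanding $\prod_i\big((1-\Pi_i)+\Pi_i\big)$ gives
$$\hat\nu(\eta)=\sum_{S\subset\{1,\dots,M\}}\tau_S(\eta_S)\prod_{i\notin S}\hat\varphi(\eta_i).$$
The decay hypothesis gives $|\tau_S|\le CA(1+|\eta_S|)^{-\epsilon}$. The moment hypothesis makes $\hat\nu$ Hölder continuous, so the factor $1-\Pi_i$ gives $|\tau_S|\le C|\eta_i|^\epsilon$ for each $i\in S$. Taking a geometric mean,
$$|\tau_S|\le CA^{1/2}\prod_{i\in S}\min(|\eta_i|,|\eta_i|^{-1})^{\epsilon/2M}.$$
Bound the supremum over the dilations in $S$ by a square function. Bound the supremum over the other dilations by iterated Hardy–Littlewood maximal functions. Plancherel's theorem then gives
$$\|\nu^*f\|_2\le CA^{1/2}\|f\|_2. \tag{3.2}$$

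For general $p$, let $\Phi=\varphi\otimes\cdots\otimes\varphi$ and $\Phi_l(y)=2^{lM}\Phi(2^ly)$. Put $\nu_0=\nu*\Phi_0$, and $\nu_l=\nu*(\Phi_l-\Phi_{l-1})$ for $l\geq 1$. Then $\nu^*f\le\sum_l\nu_l^*f$.

Up to a constant factor, $\nu_l$ satisfies the hypotheses of the lemma with $\epsilon/2$ and $A2^{-\epsilon l/2}$ in place of $\epsilon$ and $A$. So by (3.2), $\nu_l^*$ has $L^2$ norm at most $CA^{1/2}2^{-\epsilon l/4}$.

On the other hand, $\nu*\Phi_l=\int\Phi_l(\cdot-y)\,d\nu(y)$. Applying (3.1) in each variable shows that, for every $p>1$, the $L^p$ norm of $\nu_l^*$ is at most
$$C\int\log^M(2+2^l|y|)\,d|\nu|(y)\le C(1+l)^M.$$
Interpolating and summing over $l$ proves the lemma. ∎

Assume $D\ge1$ and fix a multi-index $\alpha$ with $|\alpha|\le D$. Index the coordinates of $\mathbf R^M$ by the multi-indices $\beta\ne\alpha$ with $|\beta|\le D$. Suppose $V\in\mathcal P_D$ has $t^\alpha$-coefficient 1 and all other coefficients in $[-1,1]$. Let $\nu_V$ be the image of Lebesgue measure on $[0,1]^k$ under
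$$t\mapsto\big(t^\beta/V(t)\big)_{\beta\ne\alpha}.$$

**Lemma 3.2:** Fix numbers $\kappa_\beta\in[-1,1]$. Let $\mathcal V$ be the set of polynomials
$$t^\alpha+\sum_{\beta\ne\alpha}\kappa_\beta2^{-J_\beta}t^\beta$$
with nonnegative integers $J_\beta$. For $1<p<\infty$,
$$\Big\|\sup_{V\in\mathcal V}\nu_V^*f\Big\|_p\le C_{k,D,p}\|f\|_p.$$

**Proof:** By (2.1), $\int(1+|y|)^\epsilon d\nu_V\le C$ for a small $\epsilon$. The phase in the integral defining $\hat\nu_V(\eta)$ is $U/V$, where $U=-\sum\eta_\beta t^\beta$ has no $t^\alpha$ term. Therefore
$$\|U-cV\|\ge\max\big(|c|,\ |\eta|-|c|\,\|V\|\big)\ge c'|\eta|\qquad\text{for all real }c.$$
By Lemma 2.3c), $|\hat\nu_V(\eta)|\le C(1+|\eta|)^{-\epsilon}$. By Lemma 2.1,
$$|\hat\nu_V(\eta)-\hat\nu_{V'}(\eta)|\le C\big(|\eta|\,\|V-V'\|\big)^\epsilon.$$
Combining these bounds and decreasing $\epsilon$,
$$|\hat\nu_V(\eta)-\hat\nu_{V'}(\eta)|\le C\|V-V'\|^\epsilon(1+|\eta|)^{-\epsilon}. \tag{3.3}$$

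For $V\in\mathcal V$, let $V^{(l)}$ be obtained by deleting the terms with $J_\beta\ge l$. Then $V^{(0)}=t^\alpha$, $V^{(l)}=V$ for large $l$, and $\|V^{(l+1)}-V^{(l)}\|\le C2^{-l}$. As $V$ runs over $\mathcal V$, there are at most $(l+2)^M$ different pairs $(V^{(l)},V^{(l+1)})$. Write
$$\nu_V=\nu_{t^\alpha}+\sum_{l\geq0}\big(\nu_{V^{(l+1)}}-\nu_{V^{(l)}}\big).$$
By (3.3) and Lemma 3.1, the norm we want is at most $C+C\sum_l(l+2)^M2^{-cl}$, which is finite. ∎

**Proof of Theorem 1.3:** The cases $D=0$ and $p=\infty$ are trivial. For $j\in\mathbf Z^k$ write $2^jt=(2^{j_1}t_1,\dots,2^{j_k}t_k)$. Let $\mu_j$ be the image of Lebesgue measure on $[0,1]^k$ under $t\mapsto R(2^jt)$. Then $M_Rf\le2^k\sup_j|f|*\mu_j$.

Write $P=\sum p_\beta t^\beta$ and $Q=\sum q_\beta t^\beta$. It suffices to fix $\alpha$ and consider those $j$ for which $|q_\beta|2^{\beta\cdot j}$ is largest at $\beta=\alpha$. Put $x_0=p_\alpha/q_\alpha$ and $v_\beta=(p_\beta-q_\beta x_0)/q_\alpha$. Then
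$$R(2^jt)=x_0+\sum_{\beta\ne\alpha}2^{(\beta-\alpha)\cdot j}\frac{t^\beta}{V_j(t)}\,v_\beta,\qquad V_j(t)=\sum_\beta\frac{q_\beta}{q_\alpha}2^{(\beta-\alpha)\cdot j}t^\beta.$$
If $q_\beta\neq0$, choose $\kappa_\beta\in(q_\beta/q_\alpha)2^{\mathbf Z}$ with $\frac12<|\kappa_\beta|\le1$. Otherwise let $\kappa_\beta=0$. Then $V_j\in\mathcal V$ for all the $j$ under consideration.

Thus $\mu_j$ is the image of some $\delta\nu_{V_j}$ under the affine map $y\mapsto x_0+\sum y_\beta v_\beta$, which does not depend on $j$. A maximal inequality for positive measures passes to their images under a fixed linear map with no increase in the constant. This is the method of descent [S, Chapter XI], applied to finitely many compactly supported truncations and followed by monotone convergence. Translation by $x_0$ is harmless, so Lemma 3.2 finishes the proof. ∎

## 4. Summing over the scales; completing the proof of the Main Theorem

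In this section a subscript on a polynomial denotes its homogeneous part of that degree. The next lemma expresses the fact that a rational function cannot behave like $\log r$ along rays.

**Lemma 4.1:** There is $\Lambda=\Lambda(k,D)>1$ with the following property. Suppose $U,V\in\mathcal P_D$, $\|V_m\|=1$ and $\|V-V_m\|\le1/\Lambda$. Then $g=V\,EU-U\,EV$ satisfies $\|g_{2m}\|\le\|g-g_{2m}\|$.

**Proof:** By (2.1) there is $\omega\in B$ with $|V_m(\omega)|\ge c$ and $|g_{2m}(\omega)|\ge c\|g_{2m}\|$. For complex $z$ with $|z|=1$,
$$|V(z\omega)-z^mV_m(\omega)|\le C/\Lambda.$$
So if $\Lambda$ is large, $V(z\omega)$ is bounded away from zero on the unit circle. The function
$$\frac{g(z\omega)}{V(z\omega)^2}=z\frac d{dz}\,\frac{U(z\omega)}{V(z\omega)}$$
then has mean zero on that circle. It differs from $g(z\omega)z^{-2m}V_m(\omega)^{-2}$ by at most $C\|g\|/\Lambda$, and the latter function has mean $g_{2m}(\omega)V_m(\omega)^{-2}$. Hence $\|g_{2m}\|\le C\|g\|/\Lambda$. This is at most $\|g\|/2$ for large $\Lambda$. ∎

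Let $R=P/Q$ and $G=Q\,EP-P\,EQ$. The number $N$ attached to the normalized pair representing $t\mapsto\xi\cdot R(2^jt)$ is
$$N_j(\xi)=\frac{\|\xi\cdot G(2^j\cdot)\|}{\|Q(2^j\cdot)\|^2}.$$
Write
$$I_{j,s}(\xi)=\int_{2^j<|t|<2^js}e^{i\xi\cdot R(t)}K(t)\,dt.$$

**Lemma 4.2:** Let $\Omega\in L^q$, $q>1$. Suppose that for all but $j_0$ integers $j$,
$$|I_{j,s}(\xi)|\le AN_j(\xi)^\epsilon\qquad\text{whenever }N_j(\xi)\le1\text{ and }1<s\le2. \tag{4.1}$$
Then for $1<p<\infty$,
$$\|T_R^{u,v}f\|_p\le C(A+\|\Omega\|_q)\|f\|_p,$$
where $C$ depends only on $k,D,p,q,\epsilon$ and $j_0$. Moreover, $T_R^{u,v}f$ converges in $L^p$ as $u\to0$ and $v\to\infty$.

**Proof:** Normalize so that $A+\|\Omega\|_q=1$. Let $\sigma_j$ be the image under $R$ of the measure $K(t)\,dt$ on $2^j<|t|<2^{j+1}$. Each $\sigma_j$ has bounded total variation. Up to two measures of bounded total variation, the kernel of $T_R^{u,v}$ is a finite sum of the $\sigma_j$.

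For each $m$ with $Q_m\ne0$, let $\mathcal J_m$ be the set of $j$ such that
$$2^{jm}\|Q_m\|\ge\Lambda\sum_{m'\ne m}2^{jm'}\|Q_{m'}\|.$$
If $j$ lies in no $\mathcal J_m$, then two of the numbers $2^{jm}\|Q_m\|$ are nonzero and comparable. This happens for only boundedly many $j$. So it suffices to bound $\sum_{j\in\mathcal J}\sigma_j$, where $\mathcal J$ is a finite subset of one $\mathcal J_m$ on which (4.1) holds.

For $j\in\mathcal J_m$, Lemma 4.1 shows that
$$N_j(\xi)^2\approx\|Q_m\|^{-4}\sum_{l\ne2m}4^{j(l-2m)}\|\xi\cdot G_l\|^2=|\delta_jL\xi|^2.$$
Here the linear map $L:\mathbf R^n\to\mathbf R^M$ lists the coefficients of the polynomials $\xi\cdot G_l/\|Q_m\|^2$ for $l\ne2m$. The matrix $\delta_j$ is $\operatorname{diag}(2^{je_1},\dots,2^{je_M})$, where the $e_i$ are nonzero integers. By (4.1) and Lemma 2.3a),
$$|I_{j,s}(\xi)|\le C\min\big(|\delta_jL\xi|,\ |\delta_jL\xi|^{-1}\big)^\epsilon. \tag{4.2}$$
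In particular $\hat\sigma_j$ obeys this bound.

Choose a real $\psi\in C_c^\infty(\frac12,2)$ with $\sum_{l\in\mathbf Z}\psi(2^{-l}r)^2=1$ for $r>0$. Let $S_{j,l}$ be the operator with multiplier $\psi(2^{-l}|\delta_jL\xi|)$. If $\psi(2^{-l}|\delta_j\eta|)\ne0$, then $2^{je_i}|\eta_i|\approx2^l$ for some $i$. Since no $e_i$ is zero, for given $\eta$ and $l$ this happens for only boundedly many $j$.

It follows that, for any choice of signs, the smooth compactly supported function
$$F(\eta)=\sum_{j\in\mathcal J}\pm\psi(2^{-l}|\delta_j\eta|)$$
satisfies $|\eta^\gamma\partial^\gamma F|\le C_\gamma$. By the Marcinkiewicz multiplier theorem and de Leeuw's theorem [dL], $F(L\xi)$ is an $L^p$ multiplier with norm independent of $L$, $l$, $\mathcal J$ and the signs. Khintchine's inequality gives
$$\Big\|\Big(\sum_j|S_{j,l}f|^2\Big)^{1/2}\Big\|_p\le C\|f\|_p,\qquad1<p<\infty. \tag{4.3}$$

Next, let $R_\omega(r)=R(r\omega)$. In polar coordinates,
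$$\sup_j|\sigma_j|*|f|\le2\int_{S^{k-1}}|\Omega(\omega)|\,M_{R_\omega}f\,d\omega.$$
By Theorem 1.3 with $k=1$, this maximal operator is bounded on every $L^p$ with $p>1$. The same is true for the reflected measures. For $p\geq2$, use the inequality $|\sigma_j*g_j|^2\le C|\sigma_j|*|g_j|^2$ and pair with a function in $L^{(p/2)'}$. This gives
$$\Big\|\Big(\sum_j|\sigma_j*g_j|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_p. \tag{4.4}$$
By duality (4.4) holds for all $1<p<\infty$.

Set
$$T_lf=\sum_{j\in\mathcal J}S_{j,l}(\sigma_j*S_{j,l}f).$$
By (4.2), $\hat\sigma_j$ vanishes where $L\xi=0$, so $\sum_lT_lf=\sum_{j\in\mathcal J}\sigma_j*f$. By (4.2) and the bounded overlap, $\|T_l\|_{2\to2}\le C2^{-\epsilon|l|}$. By (4.3), its dual, and (4.4), $\|T_l\|_{p\to p}\le C$ for all $1<p<\infty$. Interpolating and summing in $l$ gives the asserted bound.

Finally, (4.2) and the bounded overlap show that $\sum_j\sup_s|I_{j,s}(\xi)|\le C$. So the multipliers of $T_R^{u,v}$ converge pointwise and boundedly, and $T_R^{u,v}f$ converges in $L^2$ for $f\in L^2$. Convergence in $L^p$ follows for $f\in C_c^\infty$ by interpolation with the uniform bounds, and then for all $f\in L^p$ by density. ∎

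**Proof of the Main Theorem:** Clearly (2) implies (1). Assume (1). The $L^p$ norm of a convolution operator dominates the supremum of its multiplier, so the integrals (1.2) are bounded by a constant $C$. Since $K(t)\,dt$ is dilation invariant, every phase $\phi$ of $\mathcal R$ satisfies
$$\Big|\int_{1<|t|<v}e^{i\phi}K\Big|\le C\qquad\text{for all }v>1.$$
By dominated convergence the same holds for limit phases. For a limit phase the integral equals $\log v\int_{S^{k-1}}\Omega e^{i\phi}$, so (3) follows. This argument uses only that $\Omega\in L^1$, and it applies to any family.

If (3) holds, Lemma 2.4a) gives (4.1) for all $j$ and all $R\in\mathcal R$, with the same $A$ and $\epsilon$. Lemma 4.2 then gives (2) and the convergence statement. The last assertion follows in the same way from Lemma 2.4b). ∎

## 5. Proofs of Theorems 1.1 and 1.2; a bounded kernel for which uniformity fails

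**Proof of Theorem 1.1:** If $\xi\perp W_0$, then $\xi\cdot R(\lambda t)\to\xi\cdot a_0(t)$ almost everywhere as $\lambda\to0$. So $\xi\cdot a_0$ is a limit phase of the family $\{R\}$. The same holds for $\xi\cdot b_0$ when $\xi\perp W_\infty$. Thus (1.3) is necessary, by the argument just given.

Conversely, assume (1.3). By Lemma 4.2 it suffices to verify (4.1) for large $|j|$. Constants may now depend on $R$.

Let $r=2^j$ be small, and let $Q_m$ be the lowest nonzero homogeneous part of $Q$. Fix a nonempty open set $O\subset\{1<|t|<2\}$ on which $|Q_m|$ is bounded below. Write $N=N_j(\xi)$ and
$$(U,V)=\big(\xi\cdot P(r\,\cdot),\ Q(r\,\cdot)\big)/\|Q(r\,\cdot)\|.$$
Once $r$ is small enough, for every $t\in O$ the function
$$z\mapsto\xi\cdot R(zrt)=\sum_lz^lr^l\,\xi\cdot a_l(t)$$
is holomorphic for $0<|z|\le1$. Moreover $|V(zt)|\ge c$ when $|z|=1$, so the derivative of this function on the unit circle is at most $CN$. Using Cauchy's estimates, and comparing the value at $z=1$ with the mean over the circle, we get for $t\in O$
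$$r^l|\xi\cdot a_l(t)|\le CN\quad(l\ne0),\qquad|\xi\cdot R(rt)-\xi\cdot a_0(t)|\le CN. \tag{5.1}$$

The values $a_l(t)$ with $l<0$ and $t\in O$ span $W_0$, and $r^l\ge1$ for these $l$. So the projection $\xi'$ of $\xi$ onto $W_0^\perp$ satisfies $|\xi-\xi'|\le CN$. Since $a_0$ is bounded on $O$, it follows that $|U/V-\xi'\cdot a_0|\le CN$ on $O$.

Write $\xi'\cdot a_0=U'/V'$ with $V'=Q_m^{m+1}/\|Q_m^{m+1}\|$. The polynomial $UV'-U'V$ has bounded degree and is at most $CN$ on the fixed open set $O$, so its norm is at most $CN$. Lemma 2.1 and (1.3) now give (4.1).

For large $r$ the argument is the same, using the highest homogeneous part of $Q$, the region $|z|\ge1$, and the coefficients $b_l$ with $l>0$. ∎

**Proof of Theorem 1.2:** We first show that every limit phase $\phi$ of this family is constant. We have $\phi=\lim\phi_\nu$, where $\phi_\nu=Y_\nu+h_\nu(Q_\nu)$. Here $Y_\nu$ and $Q_\nu$ are polynomials, the $h_\nu$ are rational functions of one variable, and all degrees are bounded. By an affine change in the argument of $h_\nu$ we may assume $Q_\nu(0)=0$ and $\|Q_\nu\|=1$. Passing to a subsequence, $Q_\nu$ converges to a nonconstant polynomial $Q$.

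Passing to a further subsequence, we may write the denominator of $h_\nu$ as a product $v_\nu w_\nu$ of coprime real polynomials. The factor $v_\nu$ is monic, contains the roots that remain bounded, and converges to a monic polynomial $v$ of the same degree. The factor $w_\nu$ contains the roots that tend to infinity, and is normalized so that $w_\nu\to1$. Partial fractions give
$$\phi_\nu=\frac{u_\nu(Q_\nu)\,w_\nu(Q_\nu)+v_\nu(Q_\nu)Z_\nu}{v_\nu(Q_\nu)\,w_\nu(Q_\nu)},$$
where $\deg u_\nu<\deg v$ and $Z_\nu$ is a polynomial on $\mathbf R^k$ of bounded degree.

The denominators converge to $v(Q)\ne0$, so by Lemma 2.2 the numerators are bounded. The linear maps sending $(u_\nu,Z_\nu)$ to these numerators converge to the map
$$(u,Z)\mapsto u(Q)+v(Q)Z.$$
This map is injective on pairs with $\deg u<\deg v$, as one sees by comparing degrees. Hence the pairs $(u_\nu,Z_\nu)$ are bounded, and
$$\phi=u(Q)/v(Q)+Z$$
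for some polynomials $u$ and $Z$ with $\deg u<\deg v$.

Along almost every ray $|Q|\to\infty$, so the first term tends to zero. Since $\phi$ is constant on the ray, $Z$ is bounded there and therefore equals $Z(0)$. Thus $\phi=Z(0)$.

The last part of the Main Theorem now gives the desired estimate with $\|\Omega\|_\infty$ in place of $\|\Omega\|_{H^1}$.

By the atomic decomposition of $H^1(S^{k-1})$ (see [CTW], [FP]), it remains to treat an $\Omega$ of mean zero that is supported in a cap of radius $\rho\le1/4$ and satisfies $|\Omega|\le\rho^{1-k}$. The family is invariant under invertible linear changes of $t$, so we may center the cap at $(1,0,\dots,0)$. Let $A=\operatorname{diag}(1,\rho,\dots,\rho)$ and $K'(t)=\rho^{k-1}K(At)$. Then $K'$ is homogeneous of degree $-k$ and bounded by $C$ on the sphere, and $|At|\approx|t|$ on its support.

Consequently, the truncations of $K'$ to $\{u<|At|<v\}$ and to $\{u<|t|<v\}$ differ by a function with $L^1$ norm at most $C$. The first truncation has integral zero for all $u$ and $v$, so $K'$ has mean zero on the sphere. Changing variables in (1.1), we see that $T_R^{u,v}$ differs by an operator of norm at most $C$ from the operator formed with $K'$ and $R\circ A$. The latter is covered by the bounded case. ∎

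We end by showing that the Main Theorem fails if $\Omega$ is only bounded. Let $k=3$ and $n=1$, and consider the semialgebraic family
$$R_s(t)=\frac{t_2}{t_1}+s\frac{t_3}{t_1}+s^2\Big(t_1+\frac1{t_1}\Big),\qquad0<s<1.$$
A phase of this family has coefficients $\xi$, $\xi s$, $\xi s^2\lambda$ and $\xi s^2/\lambda$ on the four functions $t_2/t_1$, $t_3/t_1$, $t_1$ and $1/t_1$. Along a sequence converging to a limit phase, $\xi$ is bounded and the last two coefficients tend to zero. Hence $\xi s^2\to0$, and so $\xi s\to0$. Every limit phase is therefore of the form $\xi t_2/t_1+c$.

Let $L_j=2^{j^3}$. Define
$$g(y_1,y_2)=\sum_{j\ge1}j^{-2}\cos(L_j^4y_1)\cos(L_jy_2)$$
on $[0,2\pi]^2$, and let $g=0$ elsewhere. Put $K(t)=|t_1|^{-3}g(t_2/t_1,t_3/t_1)$. Then $\Omega$ is bounded, and (3) holds because $\int g\,dy_2=0$.

Now take $\xi=L_j^4$, $s=L_j^{-3}$, $u=1/L_j$ and $v=L_j$. On the region of integration in (1.2), the phase equals $L_j^4t_2/t_1+L_jt_3/t_1+O(1/L_j)$ wherever $K\neq0$. So (1.2) equals $4\pi^2j^{-2}\log L_j+o(1)$, which tends to infinity with $j$.
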